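\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\Fh}{\widehat{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Generalized odd ranks and Liouville's theorem]
{Mock modularity of generating functions for generalized odd ranks via Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alfes, Bringmann, and Lovejoy found five families of mock modular forms among the generating functions for generalized odd Durfee symbols, and computed their shadows. We prove their theorem by one short argument which uses no Lerch sums. It needs only the $q$-Gauss sum, the transformation law of theta series, and Liouville's theorem. The quasimock modularity of the odd rank moments follows.
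\end{abstract}

\maketitle

\section{Introduction}

The usual way to show that a $q$-hypergeometric series is mock modular is to turn it into something else. One transforms it into a Lambert series, expresses that series through Lerch sums, and quotes the theorem of Zwegers \cite{Zw} that Lerch sums have modular completions. In this paper we treat a family of series for which all three steps can be left out.

With the notation $(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$ and $(a,b;q)_n:=(a;q)_n(b;q)_n$, the series are
\begin{equation}\label{fund}
N^o(a,b;z;q):=\sum_{n\ge0}\frac{(-q/a,-q/b;q^2)_n(ab)^nq^{2n+1}}{(zq,q/z;q^2)_{n+1}}.
\end{equation}
Alfes, Bringmann, and Lovejoy \cite{ABL} introduced them to count generalizations of Andrews' odd Durfee symbols \cite{An} by rank. Their main result is the following.

\begin{theorem}[{\cite[Theorem 1.5]{ABL}}]\label{intro1}
Suppose that $z$ is a root of unity and that $(a,b)$ is one of
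\[
(0,0),\quad (0,1/q),\quad (0,-1),\quad (1,-1),\quad (1,1/q).
\]
Then $N^o(a,b;z;q)$ is a mock modular form of weight $3/2$ when $(a,b,z)$ is $(0,-1,1)$, $(1,-1,\pm1)$, or $(1,1/q,-1)$, and it is a mock theta function otherwise.
\end{theorem}

\begin{remark}
As in \cite{ABL}, modularity is meant after multiplication by a power of $q$, and on a congruence subgroup which is not specified. The powers of $q$ and all the shadows are given in Theorem \ref{explicit}.
\end{remark}

The proof in \cite{ABL} starts from the Watson--Whipple transformation. It then uses five separate expressions in terms of Zwegers' function $\mu$, three of them based on identities from \cite{BZ}, and computes the non-holomorphic parts case by case. Related work on universal mock theta functions by Kang \cite{Ka} and Mortenson \cite{Mo} also goes through Lerch sums. The most recent treatment that we know is Mao's \cite{Ma}, which finds an explicit level for $(a,b)=(0,0)$ using Zwegers' Appell functions of higher level \cite{Zw2}. In these approaches the modular transformation itself is imported from Zwegers' theory, where it is obtained through the Mordell integral.

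We work with \eqref{fund} directly. In Section 2 a telescoping sum gives a difference equation in $z=e^{2\pi iu}$, and the $q$-Gauss sum gives a residue. In Section 3 we normalize $N^o$ and add a series of error functions which makes the difference equation homogeneous. The resulting function $\Fh$ fails to be entire in $u$ for two reasons: it has poles, whose residues are eta-quotients, and it has a $\bar u$-derivative, which is essentially a conjugated theta series. Both of these are modular. So $\Fh$ differs from its modular transform by an entire function of negative index, and such a function is zero. The five cases differ only in the entries of one table. The weight is $3/2$ exactly where the normalizing factor vanishes.

The ingredients have a history. The series of error functions, the formula for its $\bar u$-derivative, and its expression as a period integral are modeled on Chapter 1 of \cite{Zw}. There Liouville's theorem is also used, to compare $\mu$ with the Mordell integral. The $\bar u$-derivative of non-holomorphic Jacobi forms was studied systematically by Bringmann, Raum, and Richter \cite{BRR}, and Bouaziz \cite{Bo} interpreted it in Dolbeault cohomology, taking Zwegers' transformation laws as given. Eguchi and Sugawara \cite{ES} made the modularity of completed Lerch sums visible in another way, by writing them as Poincar\'e series. Arguments with difference equations and poles are standard for mock theta identities, and the case $a=b=0$ of our difference equation is the known one for Hickerson's function $g$ (see \cite{Hi,HM}). Our contribution is to apply these ideas to the $q$-hypergeometric series itself, so that neither Lerch sums nor Mordell integrals appear.

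Section 4 concerns the generating functions for the symmetrized odd rank moments,
\[
\mathcal N^o_{2k}(a,b;q):=\frac1{(2k)!}\,\frac{d^{2k}}{dz^{2k}}\bigl(z^kN^o(a,b;z;q)\bigr)\Big|_{z=1}.
\]
We use the heat operator, following \cite{BZ,ABL}, but we do not need the five explicit partial differential equations of \cite{ABL}.

\begin{theorem}[{\cite[Theorem 1.7]{ABL}}]\label{intro2}
For the five pairs $(a,b)$ above and all $k\ge1$, the function $\mathcal N^o_{2k}(a,b;q)$ is a quasimock modular form, that is, a linear combination of derivatives of mock modular forms.
\end{theorem}

\section{The generating function for generalized odd ranks}

Throughout, $\tau=x+iy\in\HH$, $v:=\im(u)$, $q^r:=e^{2\pi ir\tau}$, and $z^r:=e^{2\pi iru}$. Replacing $z$ by $zq$ means replacing $u$ by $u+\tau$. We abbreviate \eqref{fund} to
\[
N(z)=\sum_{n\ge0}\frac{P_n\,q^{2n+1}}{(zq,q/z;q^2)_{n+1}},\qquad
P_n:=\prod_{j=0}^{n-1}(a+q^{2j+1})(b+q^{2j+1}).
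\]
In all five cases $|a|\le1$ and $|bq|\le1$, so that
\begin{equation}\label{Pbound}
|P_nq^{2n+1}|\le |q|^{n+1}(-|q|;|q|)_\infty .
\end{equation}
Hence $(zq,q/z;q^2)_\infty N(z)$ is holomorphic. The only possible poles of $N$ are therefore simple ones at the odd powers of $q$.

\begin{lemma}\label{basic}
We have
\begin{gather}
(1+azq)(1+bzq)N(zq)+z(z+aq)(z+bq)N(z/q)=-qz(1+z),\label{diff}\\
\lim_{z\to1}(1-1/z)N(zq)=q\,\frac{(-aq^3,-bq^3;q^2)_\infty}{(q^2,abq^2;q^2)_\infty},\label{res}\\
|N(z)|\le e^{2\pi/(3y)}\qquad\text{for } |v|\le y/2.\label{bound}
\end{gather}
\end{lemma}

\begin{proof}
Put $D_n:=(z,1/z;q^2)_{n+1}$, $T_n:=P_nq^{2n+1}/D_n$, and $Q:=q^{2n+2}$. The $n$th term on the left of \eqref{diff} is $(1-z)P_nq^{2n+1}/D_{n+1}$ times
\begin{multline*}
(1+azq)(1+bzq)(1-Q/z)-(z+aq)(z+bq)(1-zQ)\\
=(1-z^2)\bigl((1-zQ)(1-Q/z)-(aq+Q)(bq+Q)\bigr).
\end{multline*}
That term is thus $(1-z)(1-z^2)(T_n-T_{n+1})$, and the sum telescopes to $(1-z)(1-z^2)T_0=-qz(1+z)$.

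The limit in \eqref{res} equals
\[
\frac q{1-q^2}\sum_{n\ge0}\frac{P_nq^{2n}}{(q^2,q^4;q^2)_n}.
\]
We evaluate it by the $q$-Gauss sum \cite[(II.8)]{GR},
\[
\sum_{n\ge0}\frac{(A,B;q)_n}{(q,C;q)_n}\Bigl(\frac C{AB}\Bigr)^n=\frac{(C/A,C/B;q)_\infty}{(C,C/AB;q)_\infty}\qquad(|C/AB|<1),
\]
with $(A,B,C,q)\mapsto(-q/a,-q/b,q^4,q^2)$. The case $ab=0$ follows by continuity.

For \eqref{bound}, let $h:=e^{-\pi y}$. Each of $\sum_{n\ge0}|q|^{n+1}$, $(-|q|;|q|)_\infty$, and $|(z^{\pm1}q;q^2)_{n+1}|^{-1}$ is at most $(h;h)_\infty^{-1}$. So \eqref{Pbound} gives $|N(z)|\le(h;h)_\infty^{-4}$, and
\[
-\log(h;h)_\infty=\sum_{m\ge1}\frac1{m(e^{\pi my}-1)}\le\frac{\pi}{6y}.\qedhere
\]
\end{proof}

For our five pairs, the polynomial coefficients in \eqref{diff} can be absorbed into $N$. With the data of Table \ref{data}, let
\[
F(u;\tau):=q^{-\kappa}w(z)N(z),\qquad e_r:=q^{-r^2/\ell}z^{-r}.
\]

\begin{table}[ht]
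\small
\renewcommand{\arraystretch}{1.7}
\setlength{\arraycolsep}{4pt}
\[
\begin{array}{c|c|c|c|c|c|c|l}
 &(a,b)&\ell&\kappa&w(z)&\epsilon&\rho(\tau)&\quad\chi(r)\\ \hline
(1)&(0,0)&3&\frac13&1&-1&\frac1{\eta(2\tau)}&\frac2{\sqrt3}\sin\frac{\pi r}3\ \text{ on }\Z\\
(2)&(0,1/q)&2&\frac12&1&-1&\frac{\eta(4\tau)}{\eta^2(2\tau)}&\sin\frac{\pi r}2\ \text{ on }\Z\\
(3)&(0,-1)&2&\frac18&z^{-\frac12}-z^{\frac12}&1&\frac{\eta(\tau)}{\eta^2(2\tau)}&-1\ \text{ on }\frac12+\Z\\
(4)&(1,-1)&1&0&z^{-1}-z&1&\frac{\eta(2\tau)}{\eta^2(4\tau)}&-2\ \text{ on }\Z\\
(5)&(1,1/q)&1&\frac14&z^{-\frac12}+z^{\frac12}&-1&\frac{\eta(2\tau)}{\eta^2(\tau)}&\sin\pi r\ \text{ on }\frac12+\Z
\end{array}
\]
\caption{Here $\eta(\tau):=q^{1/24}(q;q)_\infty$. The function $\chi$ is zero off the indicated set, and $\chi(r+\ell)=\epsilon\chi(r)$.}\label{data}
\end{table}

For $[\lambda,\mu]\in\R^2$ we use the translation operator of index $-\ell/4$,
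\[
(f|[\lambda,\mu])(u;\tau):=e^{-\frac{\pi i\ell}2(\lambda^2\tau+2\lambda u+\lambda\mu)}f(u+\lambda\tau+\mu;\tau).
\]
In the five cases, divide \eqref{diff} by $z^{3/2}$, $z(1+z)$, $q^{1/2}z^{3/2}$, $qz^{3/2}$, and $q^{1/2}z(1+z)$, respectively. The left side becomes $z^{-\ell/2}(wN)(zq)-\epsilon z^{\ell/2}(wN)(z/q)$. Multiplying by $q^{-\kappa-\ell/4}$, we obtain
\begin{equation}\label{Fdiff}
F|[1,0]-\epsilon F|[-1,0]=
\begin{cases}
-e_{1/2}-e_{-1/2}&\text{in cases (1), (3), (4)},\\
-e_0&\text{in cases (2), (5)}.
\end{cases}
\end{equation}
The eta-quotient $\rho$ in the table is $q^{-\kappa-\ell/4}w(q)$ times the right side of \eqref{res}. Thus
\begin{equation}\label{Fres}
(F|[1,0])(u;\tau)=\frac{\rho(\tau)}{2\pi iu}+O(1)\qquad(u\to0).
\end{equation}

\section{Mock theta functions and mock modular forms}

We first fix definitions and state the classical facts that we use. Let $\Theta(\tau):=\sum_{n\in\Z}q^{n^2}$. For $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\Gamma(4)$ put
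\[
j:=\frac{\Theta(\gamma\tau)}{\Theta(\tau)}=\Bigl(\frac cd\Bigr)\sqrt{c\tau+d},\qquad
J:=\exp\Bigl(\frac{\pi i\ell cu^2}{2(c\tau+d)}\Bigr).
\]
All complex derivatives below are Wirtinger derivatives, and $\delta:=\frac1{2\pi i}\partial_u$.

Let $k\in\frac12+\Z$. A smooth function $M$ on $\HH$ is a \emph{harmonic weak Maass form} of weight $k$ on a congruence subgroup $\Gamma\subset\Gamma(4)$ if $M(\gamma\tau)=j^{2k}M(\tau)$ for $\gamma\in\Gamma$, if it is annihilated by $\Delta_k=-4y^{2-k}\partial_\tau y^k\partial_{\bar\tau}$, and if it grows at most linearly exponentially at each cusp. The last condition holds whenever
\begin{equation}\label{tame}
M(\tau)=O\bigl(e^{C(y+1/y)}\bigr)\quad\text{on $\HH$, for some $C$}.
\end{equation}
Indeed, for fixed $\gamma\in\SL_2(\Z)$ and bounded $x$, both $\im(\gamma\tau)$ and its reciprocal are $O(y)$ as $y\to\infty$.

Suppose that such a form is $M=M^++g^*$, where $M^+$ is a $q$-series, $g$ is a modular form of weight $2-k$ (possibly zero), and
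\[
g^*(\tau):=\int_{-\bar\tau}^{i\infty}\frac{g(\sigma)}{(-i(\sigma+\tau))^k}\,d\sigma .
\]
Then $M^+$ is a \emph{mock modular form} with \emph{shadow} $g$, and a \emph{mock theta function} if $k=1/2$. This is the normalization of \cite{ABL}.

Define
\[
(f|\gamma)(u;\tau):=j^{-1}J\,f\Bigl(\frac u{c\tau+d};\gamma\tau\Bigr).
\]
For row vectors $X,Y\in\R^2$, direct substitution gives the usual rules \cite[\S1]{EZ}
\begin{equation}\label{rules}
f|X|Y=e^{-\frac{\pi i\ell}2\det\binom XY}f|(X+Y),\qquad f|X|\gamma=f|\gamma|(X\gamma).
\end{equation}
Finally, let
\[
\theta(u;\tau):=\sum_r\chi(r)q^{r^2/\ell}z^r,
\]
where sums over $r$ always run over $\frac12\Z$. This is a unary theta series with periodic coefficients, as is $\eta$ by the pentagonal number theorem. By the classical transformation law of such series (see \cite[\S5]{EZ} and \cite[\S2]{Sh}), there is a multiple $L$ of $4$ such that for all $\gamma\in\Gamma(L)$,
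\begin{equation}\label{classical}
\theta\Bigl(\frac u{c\tau+d};\gamma\tau\Bigr)=jJ\,\theta(u;\tau),\qquad
\eta(m\gamma\tau)=j\,\eta(m\tau)\quad(m=1,2,4).
\end{equation}
In particular, $\rho(\gamma\tau)=j^{-1}\rho(\tau)$.

We now complete $F$. With $\erf(t):=\frac2{\sqrt\pi}\int_0^te^{-s^2}ds$, set
\[
\Fh:=F+R,\qquad R:=\frac12\sum_r\chi(r)\bigl(\sgn r-\erf t_r\bigr)e_r,\qquad
t_r:=\sqrt{\frac{\pi\ell}y}\Bigl(v+\frac{2ry}\ell\Bigr),
\]
where $\sgn0:=0$. Note that
\begin{equation}\label{size}
|e_r|^2=e^{t_r^2-\pi\ell v^2/y}.
\end{equation}
Since $|\sgn r-\erf t_r|\le e^{-t_r^2}$ as soon as $rt_r>0$, the series $R$ and its termwise derivatives converge locally uniformly.

\begin{proposition}\label{key}
If $u_0\in\frac1n\Z$ and $\gamma\in\Gamma(n^2L)$, then the function $\Fh(u+u_0;\tau)$ is invariant under $|\gamma$.
\end{proposition}

\begin{proof}
\emph{Translations.} The operator $|[\pm1,0]$ sends $e_r$ to $e_{r\pm\ell/2}$ and $\erf(t_r)e_r$ to $\erf(t_{r\pm\ell/2})e_{r\pm\ell/2}$. Since $\chi(r+\ell)=\epsilon\chi(r)$, the error functions cancel in
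\[
R|[1,0]-\epsilon R|[-1,0]=\frac12\sum_{-\ell\le r\le0}\chi(r)\bigl(\sgn r-\sgn(r+\ell)\bigr)e_{r+\ell/2}.
\]
In case (4) the two terms are $r=-1,0$, with $\chi(r)=-2$. In cases (1), (2), (3), and (5) the nonzero terms have $\chi(r)=-1$, and $r$ runs over $\{-2,-1\}$, $\{-1\}$, $\{-\frac32,-\frac12\}$, and $\{-\frac12\}$, respectively. Each time we get the negative of \eqref{Fdiff}. Hence $\Fh|[2,0]=\epsilon\Fh$. Also $\Fh|[0,1]=\pm\Fh$, with the minus sign in cases (3) and (5).

By \eqref{rules}, then, $\Fh$ is fixed by $4\Z^2$. If $X\in\frac1n\Z^2$ and $\gamma\in\Gamma(4n^2)$, then $Y:=X\gamma^{-1}-X$ lies in $4n\Z^2$, so $\Fh|(X\gamma^{-1})=\Fh|Y|X=\Fh|X$. Therefore
\begin{equation}\label{commute}
\Fh|\gamma|X=\Fh|X|\gamma .
\end{equation}
Taking $X=[0,u_0]$, we see that it is enough to show that $D:=\Fh|\gamma-\Fh$ vanishes for $\gamma\in\Gamma(L)$. Fix $\tau$. Then $D$ is a smooth function of $u$ off the lattice $\Z\tau+\Z$.

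\emph{$D$ is holomorphic off the lattice.} We have $\partial_{\bar u}\erf t_r=i\sqrt{\ell/y}\,e^{-t_r^2}$, so \eqref{size} gives
\[
\partial_{\bar u}\Fh=-\frac{i\sqrt\ell}2\cdot y^{-1/2}e^{-\pi\ell v^2/y}\cdot\overline{\theta(u;\tau)}.
\]
The substitution $(u,\tau)\mapsto(\frac u{c\tau+d},\gamma\tau)$ sends $y$ to $y|j|^{-4}$ and $v^2/y$ to $v^2/y-\im\frac{cu^2}{c\tau+d}$. It thus multiplies the middle factor by $|j|^2|J|^{-2}$. By the chain rule and \eqref{classical},
\[
\partial_{\bar u}(\Fh|\gamma)=j^{-1}J\cdot\bar j^{\,-2}\cdot|j|^2|J|^{-2}\cdot\bar j\bar J\cdot\partial_{\bar u}\Fh=\partial_{\bar u}\Fh .
\]

\emph{$D$ has no poles.} Let $X\in\Z^2$. Then $\Fh|X$ is a constant multiple of $\Fh$, which is smooth at $u=0$, or of $\Fh|[1,0]$. By \eqref{Fres}, we have $\Fh|X=C\rho(\tau)/u+O(1)$ as $u\to0$, with $C$ independent of $\tau$. So \eqref{commute} gives
\[
D|X=\Fh|X|\gamma-\Fh|X=\frac Cu\bigl(j\rho(\gamma\tau)-\rho(\tau)\bigr)+O(1)=O(1).
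\]
Thus $D$ is bounded near every lattice point, and it is entire.

\emph{$D$ is zero.} By \eqref{commute}, $D$ is fixed by $4\Z^2$. Hence $|D|e^{\pi\ell v^2/(2y)}$ has periods $4$ and $4\tau$, and so it is bounded. It follows that $D$ is bounded and tends to $0$ as $v\to\infty$. By Liouville's theorem, $D=0$.
\end{proof}

The precise form of Theorem \ref{intro1} now follows by looking at two Taylor coefficients.

\begin{theorem}[{cf.\ \cite[Theorem 4.5]{ABL}}]\label{explicit}
Let $z$ be a root of unity, and let $(a,b)$, $\kappa$, and $w$ be as in Table \ref{data}. If $w(z)\ne0$, then $q^{-\kappa}N^o(a,b;z;q)$ is a mock theta function. Its shadow in the five cases is
\begin{align*}
&(1)\qquad-\frac i{\sqrt6}\sum_{n\equiv1\ (3)}(-1)^{\frac{n-1}3}n\,(z^n+z^{-n})\,q^{n^2/3},\\
&(2)\qquad-\frac i2\sum_{n\ \mathrm{odd}}(-1)^{\frac{n-1}2}n\,z^{-n}q^{n^2/2},\\
&(3)\qquad\frac i4\,\frac{z^{1/2}}{1-z}\sum_{n\equiv1\ (4)}n\,(z^{-n/2}-z^{n/2})\,q^{n^2/8},\\
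&(4)\qquad-\frac{\sqrt2\,iz}{1-z^2}\sum_{n\in\Z}n\,z^nq^{n^2},\\
&(5)\qquad-\frac i{2\sqrt2}\,\frac{z^{1/2}}{1+z}\sum_{n\ \mathrm{odd}}(-1)^{\frac{n-1}2}n\,z^{n/2}q^{n^2/4}.
\end{align*}
If $w(z)=0$, then $q^{-\kappa}N^o(a,b;z;q)$ is a mock modular form of weight $3/2$. This happens for $(a,b,z)=(0,-1,1)$, $(1,-1,1)$, $(1,-1,-1)$, and $(1,1/q,-1)$, and the respective shadows are
\[
-\frac i{2\pi}\frac{\eta^2(2\tau)}{\eta(\tau)},\qquad
-\frac{i\,\Theta(\tau)}{4\sqrt2\,\pi},\qquad
\frac{i\,\Theta(\tau+\frac12)}{4\sqrt2\,\pi},\qquad
\frac i{2\sqrt2\,\pi}\frac{\eta^2(4\tau)}{\eta(2\tau)}.
\]
\end{theorem}

\begin{remark}
Three of these formulas correct slips in the arXiv version of \cite{ABL}. There (3) has $z^{n/2}+z^{-n/2}$, which does not respect the symmetry $z\leftrightarrow1/z$ of \eqref{fund}. Also, the first and last constants in weight $3/2$ appear there as $\frac i{2\pi}$ and $-\frac1{2\sqrt2\pi}$. Our values agree with the class number formulas of \cite[Theorem 1.6]{ABL} and with Zagier's completion \cite{Za} of the generating function for Hurwitz class numbers, whose shadow is $-\frac i{8\sqrt2\pi}\Theta$.
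\end{remark}

\begin{proof}[Proof of Theorem \ref{explicit}]
Write $z=e^{2\pi iu_0}$ with $u_0$ rational. We claim that $F(u_0;\tau)$ and $(\delta F)(u_0;\tau)$ are mock modular forms of weights $1/2$ and $3/2$, with shadows
\begin{equation}\label{shadows}
g_0:=-\frac i{\sqrt{2\ell}}\sum_r\chi(r)\,r\,z^{-r}q^{r^2/\ell},\qquad
g_1:=-\frac{i\sqrt{2\ell}}{8\pi}\sum_r\chi(r)z^{-r}q^{r^2/\ell}.
\end{equation}
These are unary theta series of weights $3/2$ and $1/2$.

Since $J=1+O(u^2)$, Proposition \ref{key} shows that $\Fh(u_0;\tau)$ and $(\delta\Fh)(u_0;\tau)$ transform with weights $1/2$ and $3/2$. To identify their non-holomorphic parts, substitute $\sigma=-\tau+it$ to get
\[
\int_{-\bar\tau}^{i\infty}\frac{e^{2\pi ir^2\sigma/\ell}\,d\sigma}{(-i(\sigma+\tau))^k}=iq^{-r^2/\ell}I_k(r),\qquad
I_k(r):=\int_{2y}^\infty e^{-2\pi r^2t/\ell}\,t^{-k}\,dt .
\]
For real $u$, a change of variable and an integration by parts give, in turn,
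\begin{align*}
(\sgn r-\erf t_r)e_r&=\sqrt{2/\ell}\;rI_{1/2}(r)\,e_r,\\
\delta\bigl((\sgn r-\erf t_r)e_r\bigr)&=\Bigl(\frac{\sqrt{\ell/y}}{2\pi}\,e^{-4\pi r^2y/\ell}-\sqrt{2/\ell}\;r^2I_{1/2}(r)\Bigr)e_r
=\frac{\sqrt{2\ell}}{4\pi}I_{3/2}(r)\,e_r,
\end{align*}
where the terms containing $I_{1/2}$ are read as $0$ when $r=0$. Summing over $r$, we find
\[
\Fh(u_0;\tau)=F(u_0;\tau)+g_0^*(\tau),\qquad(\delta\Fh)(u_0;\tau)=(\delta F)(u_0;\tau)+g_1^*(\tau).
\]
Both functions are annihilated by the appropriate $\Delta_k$, because $y^k\partial_{\bar\tau}g^*=2^{-k}g(-\bar\tau)$ is antiholomorphic. Both also satisfy \eqref{tame}. For the holomorphic parts this follows from \eqref{bound} and Cauchy's estimate. The period integrals are $O(1+1/y)$, since $g_0=O(1/y)$ and $g_1=O(1+y^{-1/2})$. This proves the claim.

If $w(z)\neq0$, then $q^{-\kappa}N(z)=F(u_0;\tau)/w(z)$ has shadow $g_0/w(z)$. Inserting Table \ref{data} into \eqref{shadows} gives (1)--(5).

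For the four triples with $w(z)=0$, take $u_0=0,0,\frac12,\frac12$. At these points $\delta w=-1,-2,2,i$, respectively. By l'H\^opital's rule $q^{-\kappa}N(z)=\delta F/\delta w$, which has weight $3/2$ and shadow $g_1/\delta w$. Gauss's identity $\sum_{n\ \mathrm{odd}}q^{n^2/8}=2\eta^2(2\tau)/\eta(\tau)$ puts these shadows in the stated form.
\end{proof}

\section{Quasimock modular forms}

Let $\mathcal L:=\frac\ell{2\pi i}\partial_\tau+\delta^2$ be the heat operator. We use two facts from \cite[\S3]{EZ}. Both are formal computations, which depend neither on the sign of the index nor on the integrality of the weight. The first is that
\[
\mathcal L(f|X)=(\mathcal Lf)|X,\qquad\mathcal L(f|\gamma)=(c\tau+d)^{-2}(\mathcal Lf)|\gamma .
\]
The second concerns a power series $\sum_n\phi_n(\tau)u^n$, with holomorphic coefficients, that obeys the modular transformation law of a Jacobi form of weight $k>0$. There are then linear combinations $\xi_\nu$ of derivatives of the $\phi_n$ which transform with weight $k+\nu$, and each $\phi_n$ is a linear combination of derivatives of the $\xi_\nu$.

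\begin{proof}[Proof of Theorem \ref{intro2}]
On functions of $v$ and $y$ alone, $\mathcal L$ acts as $-\frac\ell{4\pi}\partial_y+\frac1{16\pi^2}\partial_v^2$. So it annihilates the constants and $\erf t_0=\erf(v\sqrt{\pi\ell/y})$. Since
\[
(\sgn r-\erf t_r)e_r=(\sgn r-\erf t_0)\big|[2r/\ell,0],
\]
we get $\mathcal LR=0$. By Proposition \ref{key}, the function $\phi:=\mathcal LF=\mathcal L\Fh$ obeys the modular law of a Jacobi form of weight $5/2$, and it is holomorphic near $u=0$. By \eqref{bound} and Cauchy's estimate, all its derivatives in $u$ and $\tau$ satisfy \eqref{tame} at $u=0$. Hence each $(\delta^n\phi)(0;\tau)$ is a linear combination of derivatives of weakly holomorphic modular forms.

Let $F_n(\tau):=(\delta^nF)(0;\tau)$. The proof of Theorem \ref{explicit} shows that $F_0$ and $F_1$ are mock modular, and
\[
F_{n+2}=-\frac\ell{2\pi i}F_n'+(\delta^n\phi)(0;\tau).
\]
By induction, every $F_n$ is quasimock modular. Finally, $q^{-\kappa}z^kN=z^kF/w$, and $z^k/w$ does not depend on $\tau$. So $q^{-\kappa}\mathcal N^o_{2k}(a,b;q)$ is a linear combination of $F_0,\dots,F_{2k+1}$ with constant coefficients.
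\end{proof}

\section{Conclusion}

The argument used three properties of $N^o$: a first order difference equation with constant coefficients in the monomials $e_r$, a single orbit of simple poles with modular residue, and a crude bound. It also shows that weight $3/2$ is not peculiar to the four exceptional triples. The function $\delta F$ is a mock modular form of that weight at every root of unity, and the zeros of $w$ are simply the points where it is a constant multiple of $q^{-\kappa}N^o$.

It would be interesting to know which other rank generating functions have these three properties, and in particular whether the method applies to multiple $q$-hypergeometric sums for which no expression in Lerch sums is known.

\end{document}
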